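\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\s}{\sigma}
\newcommand{\kk}{\kappa}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of non-existence for the periodic cubic NLS]
{A short proof of non-existence for the periodic cubic NLS in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo and Oh showed that no solution of the cubic nonlinear Schr\"odinger equation with
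initial data in $H^s(\T)\setminus L^2(\T)$, $-\frac18<s<0$, is a limit of smooth
solutions. We give a short self-contained proof, valid in the larger range
$-\frac12<s<0$. It consists of a contraction argument for a Riccati equation, two
pointwise identities, and a weak limit of measures. No dispersive estimate is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SEC:intro}

\subsection{The periodic cubic NLS below $L^2$}

The subject of this note is the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
i\dt u-\dx^2u+\s|u|^2u=0\\
u|_{t=0}=u_0,
\end{cases}
\qquad (x,t)\in\T\times\R,
\end{equation}
where $\T=\R/(2\pi\Z)$ and $\s\in\{1,-1\}$. Both signs are treated together.

Two Sobolev exponents are distinguished for \eqref{NLS}: $s=-\frac12$ by scaling, and
$s=0$ by Galilean invariance. On the line the threshold for well-posedness is the first
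one, by a theorem of Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HKV}. On the circle
it is the second. Bourgain \cite{BO} obtained global well-posedness in $L^2(\T)$, while
for $s<0$ the solution map on $H^s(\T)$ is not uniformly continuous on bounded sets
\cite{BGT}, and indeed not continuous \cite{CCT, MOL}. Guo and Oh
\cite[Theorem 1.1]{GO} went further and ruled out the existence of solutions, for
$-\frac18<s<0$. We prove their theorem in the following form.

\begin{theorem}[Non-existence]\label{THM:1}
Let $-\frac12<s<0$, $u_0\in H^s(\T)\setminus L^2(\T)$, and $T>0$. Then no function
$u\in C([-T,T];H^s(\T))$ has both of the following properties:
\begin{itemize}
\item[\textup{(i)}] $u(0)=u_0$;
\item[\textup{(ii)}] $u$ is the limit in $C([-T,T];H^s(\T))$ of a sequence of smooth
solutions of the equation in \eqref{NLS}.
\end{itemize}
\end{theorem}

In \cite{GO} the function $u$ is also required to be a distributional solution. We
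have no use for this requirement, so Theorem \ref{THM:1} contains their statement. It
follows at once from the next result, in which $\|u_n\|_{L^2}$ denotes the conserved
spatial $L^2$-norm.

\begin{theorem}[Limits with diverging mass]\label{THM:2}
Let $-\frac12<s<0$, and let $I$ be a compact interval of positive length. Suppose that
$u_n\in C^\infty(\T\times I)$ solve the equation in \eqref{NLS}, that $u_n\to u$ in
$C(I;H^s(\T))$, and that $\|u_n\|_{L^2}\to\infty$. Then $u\equiv0$.
\end{theorem}

The proof in \cite{GO} passes to the functions $e^{-2i\s\mu_nt}u_n$, where $\mu_n$ is
the spatial mean of $|u_n|^2$. These solve the Wick ordered NLS. The bulk of that paper
shows that they are precompact in $C([-T,T];H^s(\T))$ for small $T$, by means of
short-time Fourier restriction spaces, trilinear estimates, and a modified energy. The
Riemann--Lebesgue lemma then gives a contradiction. The same scheme, with a solution
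theory for a renormalized equation as its input, was later applied in Fourier--Lebesgue
spaces by Oh and Wang \cite{OW2} (using \cite{GH}), to the fourth order NLS \cite{OW1},
and to the complex mKdV equation \cite{CHA}. We are not aware of an earlier proof of
Theorem \ref{THM:1} beyond the range of \cite{GO}, which is also the range quoted in
the recent preprint \cite{DEY}. Global $H^s$-bounds for $s>-\frac12$ are available from
Killip, Vi\c{s}an, and Zhang \cite{KVZ}. However, such bounds do not see the phase,
and the scheme above also needs equicontinuity in time.

\subsection{A Riccati change of unknown}

We do not estimate the cubic term at all. Instead, we replace $u$ by an unknown whose
equation is only \emph{quadratic} in the rough function $u$, so that the mass itself
controls the worst term. Put $v=-\frac\s2\bar u$, fix a large number $\kk$, and let $m$
be the small periodic solution of
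\begin{equation}\label{Ric0}
\dx m+\kk m=u+vm^2.
\end{equation}
Since $s>-\frac12$, the function $m$ is continuous and depends continuously on
$u\in H^s$ in the uniform norm. Now consider
\[
Q=2uv+v^2m^2=-\s|u|^2+\tfrac14\bar u^2m^2,
\]
which is comparable to the mass density when $|m|\le1$. Along the flow, both $\dx Q$
and $mQ$ turn out to be sums of derivatives of terms controlled by $\|u\|_{H^s}$.
Hence, if the mass diverges, then $Q/\|u\|_{L^2}^2$ has a limit that is independent of
$x$ and is annihilated by $m$. This limit does not vanish on any time interval. So
$m=0$, and then $u=0$ by \eqref{Ric0}.

The algebra behind this argument is classical. Equation \eqref{Ric0} and the evolution
equation \eqref{mt} below are the Riccati form of the Lax pair of Zakharov and Shabat
\cite{ZS, AKNS}. The conservation law with density $vm$ is the standard generating
function for the conservation laws of NLS; see Wadati, Sanuki, and Konno \cite{WSK}.
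The use of a large spectral parameter to gain smallness in $H^s$, $s>-\frac12$, is
taken from \cite{KVZ}. The closest work in method is \cite{HKV}. There, an entry of the
diagonal Green's function serves as a new unknown, and a closely related conservation
law with a coercive current yields local smoothing on $\R$. Our identity for $\dx Q$
plays the corresponding role on $\T$. The Riccati variable itself was recently used by
Klaus \cite{KLA} for non-decaying data on $\R$. Finally, the idea of detecting
ill-posedness on $\T$ through the mass lost in a weak limit appears, for sequences
bounded in $L^2$, in Molinet \cite{MOL}. What we add is the observation that one
coercive quantity $Q$ governs both the conservation law and the evolution of $m$, and
the limiting argument built on it. None of the cited results is used in the proof.

\begin{remark}
Besides the non-existence theorem, \cite{GO} constructs solutions of the Wick ordered
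NLS in $H^s(\T)$, $s>-\frac18$. Our argument bypasses that result and does not reprove
it. Also, unlike the method of \cite{GO}, ours depends on the Lax pair, and it says
nothing about non-integrable equations such as the fourth order NLS.
\end{remark}

Section \ref{SEC:notations} fixes the notation. We solve \eqref{Ric0} in Section
\ref{SEC:Riccati}, derive the two identities for $Q$ in Section \ref{SEC:identities},
and prove the theorems in Section \ref{SEC:proof}.

\section{Notations}\label{SEC:notations}

We write $\jb{k}=(1+k^2)^{1/2}$ and
$\|f\|_{H^s}^2=\sum_{k\in\Z}\jb{k}^{2s}|\widehat f(k)|^2$. Subscripts $x$ and $t$
denote partial derivatives. For a distribution $f$ on $\T$ we set
\[
f^*=-\tfrac\s2\bar f.
\]
From now on we fix $s\in(-\frac12,0)$ and $r\in(\frac12,1+s)$, and we put
$\theta=1+s-r\in(0,\frac12)$.

Only two standard estimates are needed. First, there is $K=K(r,s)\ge1$ such that
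\begin{equation}\label{prod}
\|h\|_{L^\infty}\le K\|h\|_{H^r},
\qquad
\|fh\|_{H^s}\le K\|f\|_{H^s}\|h\|_{H^r}.
\end{equation}
Indeed, since $r>\frac12$, the space $H^r(\T)$ embeds in $C(\T)$ and is an algebra.
Multiplication by $h\in H^r$ is therefore bounded on $H^r$, on $H^{-r}$ by duality,
and on $H^s$ by interpolation. Second, for $\kk\ge1$ we have
$|\kk+ik|\ge\kk^\theta\jb{k}^{1-\theta}$, and so
\begin{equation}\label{res}
\|(\dx+\kk)^{-1}f\|_{H^r}\le\kk^{-\theta}\|f\|_{H^s}.
\end{equation}

\section{The Riccati equation on $\T$}\label{SEC:Riccati}

Let $B_R$ be the open ball of radius $R$ about the origin in $H^s(\T)$. Smoothness of
maps between Banach spaces is meant over $\R$.

\begin{lemma}\label{LEM:Ric}
Let $R>0$, and let $\kk\ge1$ satisfy $\kk^\theta\ge2KR$. There is a smooth Lipschitz
map $\bm:B_R\to H^r(\T)$ such that, for every $f\in B_R$, the function $m=\bm(f)$
satisfies
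\begin{equation}\label{Ric1}
\dx m+\kk m=f+f^*m^2,
\qquad
\|m\|_{L^\infty}\le2KR\kk^{-\theta}\le1,
\end{equation}
and the operator $\dx+\kk-2f^*m$ is injective on $H^r(\T)$.
\end{lemma}

\begin{proof}
Define the polynomial map $\Gamma:H^s\times H^r\to H^r$ by
\[
\Gamma(f,m)=(\dx+\kk)^{-1}(f+f^*m^2),
\]
and let $X=\{m\in H^r:\|m\|_{H^r}\le K^{-1}\}$. For $f,g\in B_R$ and $m\in X$, the
estimates \eqref{prod} and \eqref{res} give
\begin{align*}
\|\Gamma(f,m)\|_{H^r}&\le\tfrac32R\kk^{-\theta}<K^{-1},\\
\|\Gamma(f,m)-\Gamma(g,m)\|_{H^r}&\le\tfrac32\kk^{-\theta}\|f-g\|_{H^s}.
\end{align*}
Likewise, the derivative $\partial_m\Gamma(f,m)h=(\dx+\kk)^{-1}(2f^*mh)$ has norm at
most $KR\kk^{-\theta}\le\frac12$ on $H^r$. Thus $\Gamma(f,\cdot)$ is a contraction of
$X$. Its fixed point $\bm(f)$ satisfies \eqref{Ric1} and is Lipschitz in $f$.
Furthermore,
\[
\mathrm{Id}-\partial_m\Gamma(f,m)=(\dx+\kk)^{-1}(\dx+\kk-2f^*m)
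\]
is invertible on $H^r$. This gives the injectivity and, by the implicit function
theorem, the smoothness of $\bm$.
\end{proof}

\section{Two identities for smooth solutions}\label{SEC:identities}

\begin{proposition}\label{PROP:id}
Let $R$, $\kk$, and $\bm$ be as in Lemma \ref{LEM:Ric}. Let
$u\in C^\infty(\T\times I)$ solve the equation in \eqref{NLS}, with $u(t)\in B_R$ for
all $t\in I$. Set
\[
v=u^*,\qquad m(t)=\bm(u(t)),\qquad \rho=vm,\qquad Q=2uv+\rho^2.
\]
Then $m\in C^\infty(\T\times I)$, and
\begin{align}
\dx Q&=i\dt\rho+\dx^2\rho+2\kk\dx\rho,\label{id1}\\
2mQ&=i\dt m-\dx(u-m\rho)+\kk(u+3m\rho)-\kk^2m.\label{id2}
\end{align}
\end{proposition}

\begin{proof}
Lemma \ref{LEM:Ric} shows that $m\in C^\infty(I;C(\T))$ and that
\begin{equation}\label{mx}
m_x=u-\kk m+vm^2.
\end{equation}
By \eqref{mx} and induction, $m\in C^\infty(I;C^k(\T))$ for every $k$.

In terms of $u$ and $v$, the equation and its conjugate read $iu_t=u_{xx}+2u^2v$ and
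$iv_t=-v_{xx}-2uv^2$. Hence the functions
\[
a=u_x-\kk u,\qquad b=\kk^2+2uv,\qquad c=-v_x-\kk v
\]
satisfy
\begin{equation}\label{abc}
a_x+\kk a+bu=iu_t,\qquad
va-uc=(uv)_x=\tfrac12b_x,\qquad
c_x-\kk c-bv=iv_t.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 1:} We first show that
\begin{equation}\label{mt}
im_t=a+bm+cm^2.
\end{equation}
Let $D=\dx+\kk-2vm$. Differentiating \eqref{mx} in $t$ gives
$D(im_t)=iu_t+iv_tm^2$. On the other hand, by \eqref{mx} and \eqref{abc},
\begin{align*}
D(a+bm+cm^2)
&=a_x+b_xm+c_xm^2+(b+2cm)(u-\kk m+vm^2)\\
&\qquad+(\kk-2vm)(a+bm+cm^2)\\
&=(a_x+\kk a+bu)+(b_x-2va+2uc)m+(c_x-\kk c-bv)m^2\\
&=iu_t+iv_tm^2.
\end{align*}
Since $D$ is injective at each time, \eqref{mt} follows.

\smallskip\noindent
$\bullet$ {\bf Step 2:} Using \eqref{abc}, \eqref{mt}, and \eqref{mx}, we find
\begin{align*}
i\rho_t&=(c_x-\kk c-bv)m+v(a+bm+cm^2)\\
&=c_xm+c(m_x-u)+va=(cm+uv)_x.
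\end{align*}
Also, \eqref{mx} gives $vm_x=uv-\kk\rho+\rho^2$, so that
\begin{equation}\label{cm}
cm+uv=-\rho_x+vm_x-\kk\rho+uv=Q-\rho_x-2\kk\rho.
\end{equation}
These two formulas prove \eqref{id1}.

\smallskip\noindent
$\bullet$ {\bf Step 3:} By \eqref{mx} again, $\rho m_x=m(uv+\rho^2)-\kk m\rho$. We
substitute \eqref{cm} into \eqref{mt} and write $m\rho_x=(m\rho)_x-\rho m_x$ to obtain
\begin{align*}
im_t&=a+\kk^2m+m(uv+Q-\rho_x-2\kk\rho)\\
&=a+\kk^2m+m(2uv+\rho^2+Q)-(m\rho)_x-3\kk m\rho.
\end{align*}
As $2uv+\rho^2=Q$ and $a=u_x-\kk u$, this is \eqref{id2}.
\end{proof}

\section{Non-existence of solutions}\label{SEC:proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Choose $R>\sup_n\|u_n\|_{C(I;H^s)}$, and fix $\kk$ as in Lemma \ref{LEM:Ric}. Let
$m_n$, $\rho_n$, and $Q_n$ be the functions that Proposition \ref{PROP:id} associates
with $u_n$, and let $m(t)=\bm(u(t))$. Since $\bm$ is Lipschitz, $m_n\to m$ in
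$C(I;H^r)$. In particular, $m$ is continuous and $m_n\to m$ uniformly on $\T\times I$.

Let $M_n=\int_\T|u_n|^2dx$. This number is independent of $t$ and tends to infinity.
Discarding finitely many $n$, we may define
\[
P_n=-\frac{\s Q_n}{M_n}=\frac{|u_n|^2-\s\rho_n^2}{M_n}.
\]
From $|m_n|\le1$ we get $|\rho_n|^2\le\frac14|u_n|^2$. Therefore, for every $t\in I$,
\begin{equation}\label{coer}
\int_\T|P_n|\,dx\le\frac54
\qquad\text{and}\qquad
\Re\int_\T P_n\,dx\ge\frac34.
\end{equation}
By the first bound, a subsequence of $P_n\,dx\,dt$ converges weak-$*$ to a finite
complex measure $\nu$ on $\T\times I$.

Let $\Omega$ be the interior of $\T\times I$. By \eqref{prod}, the sequences $u_n$,
$m_n$, $\rho_n$, and $m_n\rho_n$ are bounded in $C(I;H^s)$. Consequently, the
right-hand sides of \eqref{id1} and \eqref{id2} remain bounded when tested against a
fixed $\varphi\in C_c^\infty(\Omega)$. We divide by $M_n$ and let $n\to\infty$. As
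$m_n\to m$ uniformly and $P_n$ is bounded in $L^1$, we obtain
\begin{equation}\label{nu}
\int\dx\varphi\,d\nu=0
\qquad\text{and}\qquad
\int m\varphi\,d\nu=0.
\end{equation}
By density, the second identity holds for all $\varphi\in C_c(\Omega)$.

Suppose that $m\not\equiv0$. Then $m$ has no zero in some non-empty open rectangle
$U\times J\subset\Omega$. Take $\chi\in C_c^\infty(J)$ with $\int\chi\,dt=1$ and
$\chi\ge0$, and take $\phi\in C_c^\infty(U)$ with $\int_\T\phi\,dx=2\pi$. The function
$1-\phi$ has mean zero, so $1=\phi+\psi_x$ for some $\psi\in C^\infty(\T)$. By
\eqref{nu},
\begin{equation}\label{contra}
\int\chi(t)\,d\nu
=\int m\cdot\frac{\chi(t)\phi(x)}{m}\,d\nu+\int\dx\big(\chi(t)\psi(x)\big)\,d\nu=0.
\end{equation}
But the second bound in \eqref{coer} gives $\Re\int\chi(t)\,d\nu\ge\frac34$, a
contradiction. Hence $m\equiv0$, and \eqref{Ric1} yields
$u=\dx m+\kk m-u^*m^2\equiv0$.
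\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}]
Suppose that $u$ satisfies (i) and (ii), with approximating solutions $u_n$. Each
Fourier coefficient of $u_n(0)$ converges to that of $u_0$. Since $u_0\notin L^2(\T)$,
Fatou's lemma forces $\|u_n(0)\|_{L^2}\to\infty$. Theorem \ref{THM:2} then gives
$u_0=u(0)=0$, which contradicts $u_0\notin L^2(\T)$.
\end{proof}

\begin{remark}
The proof also singles out the Wick constant. For $\gamma\in\R$, consider
\begin{equation}\label{gNLS}
i\dt u-\dx^2u+\s\big(|u|^2-\gamma\mu\big)u=0,
\qquad
\mu=\frac1{2\pi}\int_\T|u|^2dx.
\end{equation}
Guo and Oh remark that their theorem persists for \eqref{gNLS} when $\gamma\ne2$. The
same is true of Theorems \ref{THM:1} and \ref{THM:2}. Indeed, if $u$ is a smooth
solution of \eqref{gNLS}, then $e^{i\s\gamma\mu t}u$ solves the equation in
\eqref{NLS}. Moreover, $\bm(e^{i\alpha}f)=e^{i\alpha}\bm(f)$ for $\alpha\in\R$, by
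uniqueness of the fixed point. Thus \eqref{id1} is unchanged, and the left-hand side
of \eqref{id2} becomes $m(2Q+\s\gamma\mu)$. It follows that \eqref{nu}, and hence
\eqref{contra} if $m\not\equiv0$, hold with $\nu$ replaced by
$\nu-\frac{\gamma}{4\pi}\,dx\,dt$. This says that $\int\chi\,d\nu=\frac\gamma2$. On the
other hand, \eqref{Ric1} and the definition of $P_n$ give
$|\int\chi\,d\nu-1|\le(KR\kk^{-\theta})^2$. For $\gamma\ne2$, these two facts are
incompatible if $\kk$ was chosen large enough.
\end{remark}

\end{document}
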